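\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hit}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{A short proof of smoothness for the capacity functional
of the infinite cluster of a Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z_\infty$ be the infinite cluster of a Poisson Boolean model of
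balls with bounded random radii in $\R^d$, $d\ge2$. Last, Penrose and
Zuyev proved that, throughout the supercritical region, the probability
that $Z_\infty$ meets a given compact set is infinitely differentiable
in the intensity and the radius distribution, with derivatives of
Margulis--Russo type.

We give a short, self-contained proof of their theorem, the same in
every dimension. It needs no slab theorem, planar crossing estimates or
stabilization, nor the uniqueness of the infinite cluster. Its core is
a proof of exponential decay for bounded clusters, in which the
inequalities of Harris and Jensen replace the exploration algorithm of
Diskin, Easo, Ramanan Radhakrishnan, Sudakov and Tassion. We also
recover the linear lower bound at the critical intensity, without the
BK and Reimer inequalities.
\end{abstract}

\section{Introduction}\label{secintro}

Place balls with independent, identically distributed, bounded radii at
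the points of a Poisson process of intensity $t$ in $\R^d$. Their union
is the spherical Boolean model; see \citet{MR}. Once $t$ exceeds a
critical value $t_c$, the union $Z_\infty$ of its unbounded components
is non-empty. The law of this random set is encoded in its
\emph{capacity functional}
$\theta_L=\BP\{L\cap Z_\infty\ne\emptyset\}$, where $L$ ranges over the
compact sets.

The main theorem of \citet{LPZ} says that in the supercritical region
$\theta_L$ is infinitely differentiable, in all directions, as a
function of the measure governing the intensity and the radii. It also
identifies the derivatives. In this article we give a short proof of
the whole theorem (Theorems \ref{tmain} and \ref{tint}). The same tools
yield their lower bound on the growth of $\theta_L$ at $t_c$ (Theorem
\ref{tlinear}).

Since the work of \citet{Russo} and \citet{CCN} on the lattice,
smoothness has been deduced from the rarity of large bounded clusters,
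and the difficulty is to establish this rarity for every $t>t_c$.
\citet{LPZ} use crossing estimates for $d=2$. For $d\ge3$ they
discretize the model and adapt the proof of the slab theorem of
\citet{GM}; see \citet{Tanemura}, \citet{DT22} and \citet{Penrose} for
other continuum versions. They then control a radius of stabilization
for a pair of Poisson processes, and argue by induction on the order of
the derivative. For discs of fixed radius in the plane, \citet{GP}
prove analyticity.

The work closest to ours is that of \citet{DERST}, who prove
exponential decay for finite clusters of Bernoulli percolation on
transitive graphs without a slab theorem; \citet{Moench} extends their
method to long-range models. Their proof has two parts. The first,
based on an argument of \citet{Hutchcroft}, shows that a finite cluster
is unlikely to have much contact with the infinite cluster of a
slightly thinner configuration. The second, which is the bulk of the
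proof, shows that a \emph{fixed} set $S$ is not too unlikely to have
much contact with the infinite clusters outside it. This is done by an
adaptive exploration with two additional layers of sprinkling. Each
round locates many balls midway between $S$ and the explored region,
searches them for a fully open seed, and glues on the cluster of the
seed, while avoiding the places where earlier searches failed.

We keep the first part, and replace the second by Lemma \ref{lkey},
whose proof involves no exploration algorithm, seeds or sprinkling. We
choose a deterministic chain of midway \emph{points} greedily and join
them by the Harris inequality, a device taken from \citet{EST}. The new
observation is that such a chain pays for itself if one estimates an
exponential moment of the contact. Joining a point costs a fixed factor
in probability, whereas the \emph{mean} contact that it brings can be
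made as large as we wish by keeping the point far from $S$. By Jensen's
inequality, the mean is all that we need.

The resulting tail bound (Theorem \ref{ttail}) is uniform in the set
from which the clusters start. For this reason the derivatives of all
orders follow from their finite-volume counterparts by dominated
convergence. Only textbook properties of Poisson processes are used.

\section{Preliminaries}\label{secprelim}

Fix $d\ge2$ and an arbitrary bound $b\in(0,\infty)$ for the radii. Let
$B_r(x)$ be the closed ball with centre $x$ and radius $r$, and put
$B_r:=B_r(0)$. A point $z=(x,r)$ of $\BX:=\R^d\times(0,b]$ is called a
\emph{grain} and is identified with $B_r(x)$. For closed
$A,A'\subset\R^d$ put
\[
\hit{A}:=\{z\in\BX: z\cap A\ne\emptyset\},\qquad
\hit{A,A'}:=\hit{A}\cap\hit{A'}.
\]
We omit the braces around one-point sets.

A \emph{configuration} is a counting measure $\varphi$ on $\BX$ with
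$\varphi\hit{A}<\infty$ for all compact $A$. We write $\varphi^A$ for
$\varphi$ with the grains meeting $A$ deleted. Let $Z(\varphi)$ be the
union of the grains of $\varphi$. Its components are the
\emph{clusters} of $\varphi$. Let $Z_\infty(\varphi)$ be the union of
the unbounded clusters, let $Z_A(\varphi)$ be the union of the clusters
meeting $A$, and set
\[
S_A(\varphi):=A\cup Z_A(\varphi).
\]
A \emph{path} is a sequence of distinct grains, each meeting the next.
A compact set $A$ meets $Z_\infty(\varphi)$ if and only if
$S_A(\varphi)$ is unbounded, or equivalently, if and only if $\varphi$
contains an infinite path whose first grain meets $A$.

Let $\bM$ be the set of finite non-zero measures on $(0,b]$, and
$\bM_\pm$ the set of finite signed measures. For $G\in\bM_\pm$ put
$\mu_G(d(x,r)):=dx\,G(dr)$. Under $\BP_F$, where $F\in\bM$, let $\Phi$
be a Poisson process on $\BX$ with intensity measure $\mu_F$. For
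compact $L\subset\R^d$ define
\[
f_L(\varphi):=\I\{L\cap Z_\infty(\varphi)\ne\emptyset\},\qquad
\theta_L(F):=\BE_F f_L(\Phi).
\]
Put $\theta(F):=\BP_F\{0\in Z_\infty(\Phi)\}$ and
$t_c(F):=\sup\{t:\theta(tF)=0\}$. It is classical that
$0<t_c(F)<\infty$; see \citet{MR}.

We recall three facts from \citet[Chapters 4, 19 and 20]{LP}. Let
$\eta$ be a Poisson process on $\BX$ whose intensity measure $\lambda$
is at most $\mu_F$ for some $F\in\bM$. The \emph{Harris inequality}
says that $\BE[f(\eta)g(\eta)]\ge\BE f(\eta)\,\BE g(\eta)$ for bounded,
measurable, increasing $f$ and $g$. The \emph{Mecke identity} says that
for measurable $g\ge0$,
\begin{equation}\label{mecke}
\BE\sum_{\xi\le\eta,\ \xi\text{ finite}} g(\xi,\eta-\xi)
=\int \BE g(\xi,\eta)\,\Lambda(d\xi),
\end{equation}
where $\Lambda$ is the image of $\sum_{k\ge0}\lambda^k/k!$ under
$(z_1,\dots,z_k)\mapsto\delta_{z_1}+\dots+\delta_{z_k}$.

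The third fact is the perturbation formula in finite volume. Put
$D_zf(\varphi):=f(\varphi+\delta_z)-f(\varphi)$. These operators
commute. For $\mathbf z=(z_1,\dots,z_n)\in\BX^n$ put
$D^n_{\mathbf z}:=D_{z_1}\cdots D_{z_n}$.

\begin{proposition}\label{perturb}
Suppose that $F+hG\in\bM$ for all $h$ in an interval $J$. Let $f$ be a
bounded measurable function of the grains meeting a fixed ball $B$.
Then $h\mapsto\BE_{F+hG}f(\Phi)$ is infinitely differentiable on $J$,
and
\[
\frac{d^n}{dh^n}\BE_{F+hG}f(\Phi)
=\int\BE_{F+hG}D^n_{\mathbf z}f(\Phi)\,\mu_G^n(d\mathbf z).
\]
\end{proposition}

Here and below, derivatives at the endpoints of $J$ are one-sided. The
proposition follows by differentiating term by term the series
\[
\BE_{F+hG}f(\Phi)=e^{-\mu_{F+hG}\hit B}\sum_{k\ge0}\frac1{k!}
\int_{\hit B^k}f(\delta_{z_1}+\dots+\delta_{z_k})\,
(\mu_F+h\mu_G)^k(d\mathbf z).
\]

We also need the familiar Markov property of clusters.

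\begin{lemma}\label{lmarkov}
Let $\eta$ and $\lambda$ be as above, let $A$ be compact and put
$S:=S_A(\eta)$. Given $Z_A(\eta)$, and on the event that $S$ is
bounded, the remaining grains $\eta^S$ form a Poisson process with
intensity measure $\lambda$ restricted to $\BX\setminus\hit S$.
\end{lemma}

\begin{proof}
The set $S$ is bounded if and only if there is a finite $\xi\le\eta$
with $Z_A(\xi)=Z(\xi)$ and $(\eta-\xi)\hit{S_A(\xi)}=0$. In that case
$\xi=\eta-\eta^S$ and $S=S_A(\xi)$. So by \eqref{mecke}, for measurable
$g\ge0$,
\begin{multline*}
\BE\big[g(Z_A(\eta),\eta^S)\,\I\{S\text{ bounded}\}\big]\\
=\int\I\{Z_A(\xi)=Z(\xi)\}\,e^{-\lambda\hit{S_A(\xi)}}\,
\BE g\big(Z_A(\xi),\eta^{S_A(\xi)}\big)\,\Lambda(d\xi).
\end{multline*}
This is the asserted conditional law.
\end{proof}

\section{Main results}

\subsection{Smoothness of the capacity functional}

The following is Theorem 3.1 of \citet{LPZ}, with the small addition
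that one-sided perturbations also have derivatives of every order.

\begin{theorem}\label{tmain}
Let $F\in\bM$ satisfy $t_c(F)<1$, let $G\in\bM_\pm$ satisfy $F+aG\ge0$
for some $a>0$, and let $L\subset\R^d$ be compact. Then there is
$h_0>0$ such that $h\mapsto\theta_L(F+hG)$ is infinitely differentiable
on $J=[0,h_0]$. For $n\in\N$ and $h\in J$,
\begin{equation}\label{emain}
\frac{d^n}{dh^n}\theta_L(F+hG)
=\int\BE_{F+hG}D^n_{\mathbf z}f_L(\Phi)\,\mu_G^n(d\mathbf z),
\end{equation}
and the integral converges absolutely. In particular, the right
derivative at $h=0$ equals
\begin{equation}\label{efirst}
\iint\BP_F\{L\cap Z_\infty(\Phi+\delta_{(x,r)})\ne\emptyset,\
L\cap Z_\infty(\Phi)=\emptyset\}\,dx\,G(dr).
\end{equation}
If also $F-aG\ge0$, then the same holds with $J=[-h_0,h_0]$.
\end{theorem}

The proof is in Section \ref{secmain}. Varying only the intensity gives
Theorem 3.2 of \citet{LPZ}. Write
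$A\ominus L:=\{y-y':y\in A,\,y'\in L\}$, and $|A|$ for the volume of
$A$.

\begin{theorem}\label{tint}
Let $F\in\bM$ and let $L$ be compact. Then $t\mapsto\theta_L(tF)$ is
infinitely differentiable on $(t_c(F),\infty)$, with $n$th derivative
$\int\BE_{tF}D^n_{\mathbf z}f_L(\Phi)\,\mu_F^n(d\mathbf z)$. Moreover,
on this interval,
\[
\frac{d}{dt}\theta_L(tF)=\BE_{tF}\int
\big|(Z_\infty(\Phi+\delta_{(0,r)})\ominus L)\setminus
(Z_\infty(\Phi)\ominus L)\big|\,F(dr).
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{tmain} to the pair $(tF,F)$. For the last formula,
translate by $-x$ in \eqref{efirst}, note that $L-x$ meets a set $A$
exactly when $-x\in A\ominus L$, and integrate over $x$.
\end{proof}

\subsection{Bounds for the capacity functional}

The next result is Theorem 3.4 of \citet{LPZ}. Its proof, in Section
\ref{seclinear}, does not depend on our other theorems.

\begin{theorem}\label{tlinear}
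Let $F\in\bM$ and let $L$ be compact and non-empty. Put $t_c:=t_c(F)$
and $\alpha:=\BP_{t_cF}\{B_b\subset Z(\Phi)\}$. Then
\begin{equation}\label{elinear}
\frac{\theta_L(tF)-\theta_L(t_cF)}{t-t_c}
\ge\frac{\alpha(1-\theta_L(tF))}{t},\qquad t>t_c,
\end{equation}
and the right-hand side tends to $\alpha(1-\theta_L(t_cF))/t_c$ as
$t\downarrow t_c$.
\end{theorem}

\subsection{Exponential decay for bounded clusters}

For compact $A$, let $\rho_A(\varphi)$ be the largest diameter of a
cluster of $\varphi$ meeting $A$, provided that all such clusters are
bounded. If one of them is unbounded, or if there are none, put
$\rho_A(\varphi):=0$. Theorem \ref{tmain} rests on the following
estimate, which we prove in Section \ref{secprep}.

\begin{theorem}\label{ttail}
Let $F_0\in\bM$ satisfy $\theta(F_0)>0$, and let $\eps>0$. There is
$c>0$ such that for all $F\in\bM$ with $F\ge(1+\eps)F_0$, all compact
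$A\subset\R^d$ and all $u\in\R$,
\[
\BP_F\{\rho_A(\Phi)\ge u\}\le e^{-cu}.
\]
\end{theorem}

\section{A preparatory result}\label{secprep}

Fix $F_0$ and $\eps$ as in Theorem \ref{ttail}. In this section
$\mu:=\mu_{F_0}$ and $\theta:=\theta(F_0)$, and $\omega$ is a Poisson
process with intensity measure $\mu$. We think of $\mu\hit{A,A'}$ as
the amount of \emph{contact} between $A$ and $A'$.

\begin{lemma}\label{lkey}
There is $c>0$ such that, whenever a compact set $S\subset\R^d$ has a
connected subset of diameter $u$,
\[
\BE\exp\big(\eps\mu\hit{S,Z_\infty(\omega^S)}\big)\ge e^{cu}.
\]
\end{lemma}

\begin{proof}
Put
\[
\Delta:=\frac2\eps\log\frac2\theta,\qquad
\beta:=e^{-\mu\hit{B_b}},\qquad
M:=\frac{4\Delta}{\beta\theta},
\]
and choose $R>2b$ so large that the cluster of the origin satisfies
\begin{equation}\label{eR}
\BP\{R-2b\le\diam Z_0(\omega)<\infty\}\le e^{-M}\theta/4.
\end{equation}
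These constants do not depend on $S$. For finite $X\subset\R^d$ define
\[
K_X:=Z_\infty(\omega^S)\cup Z_X(\omega^S),\qquad
\kappa(X):=\BE\mu\hit{S,K_X}.
\]
The set $K_X$ is increasing in $\omega$. Call $x\in\R^d$ a
\emph{midpoint} for $X$ if
\[
\dist(x,S)\ge R\quad\text{and}\quad\BP\{x\in K_X\}=\theta/2.
\]

\emph{Step 1. If $x$ is a midpoint for $X$, then
$\kappa(X\cup\{x\})\ge\kappa(X)+\Delta$.}

Let $C:=Z_x(\omega^S)$ and $T:=\mu\hit{S,C}$, and consider the event
\[
H:=\{R-2b\le\diam C<\infty,\ C\cap X=\emptyset\}.
\]
Suppose that $x\in Z_\infty(\omega)\setminus K_X$. Then $C$ is bounded
and misses $X$. An infinite path from $x$ in $\omega$ can leave $C$
only through a grain meeting $S$, so $C$ comes within distance $2b$ of
$S$, and $H$ occurs. Hence $\BP(H)\ge\theta/2$.

Given $\omega^S$, with probability $e^{-T}$ no grain of $\omega$ lies
in $\hit{S,C}$, and then $Z_x(\omega)=C$. So \eqref{eR} and
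stationarity give $\BE[e^{-T}\I_H]\le e^{-M}\theta/4$. It follows that
$\BP(H\cap\{T\le M\})\le\theta/4$, and therefore
\[
\BE[T\I_H]\ge M\theta/4.
\]

It remains to see that a fixed fraction of this contact is new. On $H$,
the set $K_X$ is made of grains of $\omega^S$ outside $C$. By Lemma
\ref{lmarkov}, given $C$ these grains form a Poisson process with
intensity measure at most $\mu$. They therefore all miss any given
grain $z$ with conditional probability at least $\beta$. Since
$K_{X\cup\{x\}}=K_X\cup C$, we obtain
\[
\kappa(X\cup\{x\})-\kappa(X)
=\int_{\hit S}\BP\{z\in\hit C\setminus\hit{K_X}\}\,\mu(dz)
\ge\beta\,\BE[T\I_H]\ge\Delta.
\]

\emph{Step 2. There is a finite set $X$ with no midpoint, such that}
\begin{equation}\label{estep2}
\BE\exp\big(\eps\mu\hit{S,Z_\infty(\omega^S)}\big)
\ge e^{\eps\kappa(X)/2}.
\end{equation}

Start with $X_0:=\emptyset$. As long as $X_{i-1}$ has a midpoint $x_i$,
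put $X_i:=X_{i-1}\cup\{x_i\}$. This construction is deterministic. By
Step 1 and the bound $\kappa\le\mu\hit S<\infty$, it stops at some
$X=X_k$, and $\kappa(X)\ge k\Delta$. The event
$U:=\bigcap_{i=1}^k\{x_i\in K_{X_{i-1}}\}$ is increasing, and the
Harris inequality gives
\[
\BP(U)\ge(\theta/2)^k=e^{-\eps k\Delta/2}\ge e^{-\eps\kappa(X)/2}.
\]
On $U$ we have $K_X=K_{X_{k-1}}=\dots=K_{X_0}=Z_\infty(\omega^S)$. By
the inequalities of Harris and Jensen, the left-hand side of
\eqref{estep2} is thus at least
\[
\BE\big[\I_U\,e^{\eps\mu\hit{S,K_X}}\big]
\ge\BP(U)\,e^{\eps\kappa(X)}\ge e^{\eps\kappa(X)/2}.
\]

\emph{Step 3. If $X$ has no midpoint, then $\kappa(X)\ge c'u$, where
$c'>0$ depends only on $F_0$ and $R$.}

The function $p(x):=\BP\{x\in K_X\}$ is continuous, because
$|p(x)-p(x')|$ is at most the probability that some grain of $\omega$
contains exactly one of $x$ and $x'$. Also
$\liminf_{|x|\to\infty}p(x)\ge\theta$. Indeed, the set
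$Z_\infty(\omega)\setminus Z_\infty(\omega^S)$ is bounded, since it is
covered by the finitely many grains of $\omega$ meeting $S$ and the
bounded clusters of $\omega^S$ meeting these grains.

Take any line that meets $S$. Travel along it from infinity up to the
first point $x$ with $\dist(x,S)=R$. As there is no midpoint, $p$ never
takes the value $\theta/2$ on the way. Hence $p(x)>\theta/2$.

Choose $y\in S$ with $|x-y|=R$. Let $V$ be the cluster of $x$ (possibly
empty) formed by those grains of $\omega$ which lie in the interior of
$B_R(x)$. These grains miss $S$, so $V\subset K_X$ whenever $x\in K_X$.
By the Harris inequality,
\begin{equation}\label{elocal}
\BE\mu\hit{y,K_X}\ge\BE\big[\I\{x\in K_X\}\,\mu\hit{y,V}\big]
\ge\theta\gamma/2,\qquad\text{where }\gamma:=\BE\mu\hit{y,V}.
\end{equation}
By invariance under rigid motions, $\gamma$ depends only on $F_0$ and
$R$. To see that $\gamma>0$, take $r>0$ in the support of $F_0$. Place
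finitely many balls of radius $r$ along the segment $[x,y]$, with
consecutive centres at most $r$ apart, the first centre at $x$ and the
last at distance $3r/2$ from $y$. They lie in the interior of $B_R(x)$,
and the last one overlaps $B_r(y)$. With positive probability $\omega$
has a grain close to each of them, and then all grains close to $(y,r)$
belong to $\hit{y,V}$.

Finally, the projection of $S$ onto a suitable axis contains an
interval of length $u$. So $S$ meets at least $u/(3R)$ parallel
hyperplanes spaced $3R$ apart. Each contains a line meeting $S$, and so
yields a point $y\in S$ that satisfies \eqref{elocal} and is within
distance $R$ of that hyperplane. These points are at least $R>2b$
apart, so the sets $\hit y\subset\hit S$ are disjoint. Summing
\eqref{elocal} gives $\kappa(X)\ge\theta\gamma u/(6R)$.

Steps 2 and 3 prove the lemma, with $c=\eps\theta\gamma/(12R)$.
\end{proof}

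We now estimate one expectation by conditioning in two different
orders. This is a Poisson version of the argument of \citet{Hutchcroft}
and \citet[Section 2]{DERST}.

\begin{proof}[Proof of Theorem \ref{ttail}]
By independent thinning, split $\Phi$ as $\omega+\zeta$, where $\omega$
and $\zeta$ are independent Poisson processes with intensity measures
$\mu$ and $\mu_F-\mu\ge\eps\mu$. Put
\[
K:=Z_\infty(\omega),\qquad S:=S_A(\Phi),\qquad S':=S_A(\Phi^K).
\]
First condition on $\omega$ and $\zeta^K$. These determine $K$ and
$S'$, while the grains of $\zeta$ meeting $K$ still form a Poisson
process, with intensity measure at least $\eps\mu$ on $\hit K$. Hence
\[
\BE\big[e^{\eps\mu\hit{S',K}}\,
\I\{S'\text{ bounded},\ \zeta\hit{S',K}=0\}\big]\le1.
\]
If $S$ is bounded, then it is disjoint from $K$, and it contains every
grain of $\Phi$ that meets it. In that case $S'=S$,
$\zeta\hit{S,K}=0$ and $K=Z_\infty(\omega^S)$. Therefore
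\[
\BE\big[e^{\eps\mu\hit{S,Z_\infty(\omega^S)}}\,
\I\{S\text{ bounded}\}\big]\le1.
\]
Now condition instead on $Z_A(\Phi)$. By Lemma \ref{lmarkov}, when $S$
is bounded, $\Phi^S$ has the same law as if $S$ were deterministic, and
hence so does its thinning $\omega^S$. Lemma \ref{lkey} gives
\[
\BE\big[e^{c\rho_A(\Phi)}\,\I\{S\text{ bounded}\}\big]\le1.
\]
For $u>0$ the theorem follows by Markov's inequality, and for $u\le0$
it is trivial.
\end{proof}

\section{Proof of Theorem \ref{tmain}}\label{secmain}

Choose $t_c(F)<t_0<t_1<1$ and put $h_0:=a(1-t_1)$. For $h\in J$ we
have, taking the sign of $h$,
\[
F+hG=\Big(1-\frac{|h|}a\Big)F+\frac{|h|}a(F\pm aG)\ge t_1F.
\]
Thus Theorem \ref{ttail}, with $F_0=t_0F$ and $1+\eps=t_1/t_0$, applies
to all these measures with the same constant $c$.

Fix $l$ with $L\subset B_l$. For integers $m>l$ define
\begin{equation}\label{efm}
f_{L,m}(\varphi):=\I\{Z_L(\varphi)\cap\partial B_m\ne\emptyset\}.
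\end{equation}
This function depends only on the grains meeting $B_m$, and
$f_{L,m}\downarrow f_L$ as $m\to\infty$.

\begin{lemma}\label{lchain}
Let $z_i=(x_i,r_i)$, $1\le i\le n$, be grains, and put $z_0:=L$. If
$D^n_{z_1,\dots,z_n}f_{L,m}(\varphi)\ne0$, then
\[
\max_{1\le i\le n}|x_i|\le l+2nb+\sum_{j=0}^n\rho_{z_j}(\varphi).
\]
\end{lemma}

\begin{proof}
Fix $i$. Expanding all the differences except $D_{z_i}$, we find
$I\subset\{1,\dots,n\}\setminus\{i\}$ such that
$\psi:=\varphi+\sum_{j\in I}\delta_{z_j}$ satisfies $f_{L,m}(\psi)=0$
and $f_{L,m}(\psi+\delta_{z_i})=1$. So $S_L(\psi)$ is bounded and meets
$z_i$. Hence $\psi+\delta_{z_i}$ contains a path from $L$ which ends
with $z_i$, and whose other grains lie in $S_L(\psi)$.

Remove the added grains from this path. There are at most $n$ of them,
each of diameter at most $2b$. Each remaining piece is a path in
$\varphi$ starting from some $z_j$ with $j\in I\cup\{0\}$, and
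different pieces have different $j$. Since $S_L(\psi)$ is bounded, this
$z_j$ misses $Z_\infty(\varphi)$, so the piece has diameter at most
$\rho_{z_j}(\varphi)$. Adding up the diameters gives the bound on
$|x_i|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
By Lemma \ref{lchain}, Theorem \ref{ttail} and a union bound over $j$,
\[
\BE_{F+hG}\big|D^n_{\mathbf z}f_{L,m}(\Phi)\big|
\le2^n(n+1)\exp\Big(-c\,\frac{\max_i|x_i|-l-2nb}{n+1}\Big).
\]
The right-hand side does not depend on $m$ or on $h\in J$, and it is
integrable with respect to the total variation of $\mu_G^n$.

Put $g_m(h):=\BE_{F+hG}f_{L,m}(\Phi)$. Let $I_n(h)$ be the right-hand
side of \eqref{emain}, and let $I_0(h):=\theta_L(F+hG)$. By Proposition
\ref{perturb} and dominated convergence, the integrals $I_n(h)$
converge absolutely, and for each $n\ge0$ we have $g_m^{(n)}\to I_n$
pointwise and boundedly on $J$. Letting $m\to\infty$ in
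$g_m^{(n)}(h)-g_m^{(n)}(0)=\int_0^hg_m^{(n+1)}(s)\,ds$, we get
\[
I_n(h)-I_n(0)=\int_0^hI_{n+1}(s)\,ds,\qquad h\in J,\ n\ge0.
\]
So every $I_n$ is continuous, and therefore $I_n'=I_{n+1}$. This proves
\eqref{emain}. Since $f_L$ is an increasing indicator function, the
case $n=1$, $h=0$ is \eqref{efirst}.
\end{proof}

\section{Proof of Theorem \ref{tlinear}}\label{seclinear}

We condition on the clusters of a large sphere, as \citet{DCT} do on
the lattice. \citet{LPZ} suggested bringing this method to the
continuum, and \citet{Ziesche} did so. The version below gives the
constant $\alpha$.

\begin{proof}[Proof of Theorem \ref{tlinear}]
Fix $t>t_c$, work under $\BP_{tF}$ and write $\mu:=\mu_{tF}$. Take
$m>l$ as in \eqref{efm}. We claim that for every compact
$W\supset\partial B_m$ disjoint from $L$,
\begin{equation}\label{eW}
\BE\mu\hit{S_L(\Phi^W),W}\ge\alpha.
\end{equation}

The set $S:=S_L(\Phi^W)$ lies in $B_m$. Let $\eta$ consist of the
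grains of $\Phi$ that meet $W$ or miss $S$. The grains meeting $W$ are
independent of $\Phi^W$. So by Lemma \ref{lmarkov}, given $S$, the
process $\eta$ is Poisson with intensity measure at most $\mu$.

Suppose that $\Phi$ has an infinite path from $L$, and let $z$ be its
last grain meeting $S$. Then $z$ meets $W$, for otherwise $z\subset S$
and the next grain would meet $S$. The rest of the path lies in $\eta$.
Thus $\eta$ has a grain $z\in\hit{S,W}$ which meets
$Z_\infty(\eta-\delta_z)$. Bounding the expected number of such grains
by the Mecke identity, we get
\[
\theta_L(tF)\le\theta_{B_b}(tF)\,\BE\mu\hit{S,W}.
\]
On the other hand, if $x\in L$, and $B_b(x)$ is covered by $Z(\Phi)$
and meets $Z_\infty(\Phi)$, then $x\in Z_\infty(\Phi)$. As in
\citet{LPZ}, the Harris inequality therefore gives
$\theta_L(tF)\ge\alpha\theta_{B_b}(tF)$. Since $\theta_{B_b}(tF)>0$,
the claim \eqref{eW} follows.

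Now let $\Phi_m$ be the restriction of $\Phi$ to $\hit{B_m}$. Replacing
$\Phi$ by $\Phi_m$ changes neither $f_{L,m}(\Phi)$ nor the left-hand
side of \eqref{eW}. Take $W:=S_{\partial B_m}(\Phi_m)$ and put
$q_m(t):=\BE_{tF}f_{L,m}(\Phi)$. The event $\{L\cap W=\emptyset\}$
coincides with $\{f_{L,m}(\Phi)=0\}$. On it, every
$z\in\hit{S_L(\Phi_m^W),W}$ satisfies $D_zf_{L,m}(\Phi)=1$. Using
Proposition \ref{perturb}, and then Lemma \ref{lmarkov} and \eqref{eW}
conditionally on $W$, we obtain
\[
tq_m'(t)\ge\BE\big[\mu\hit{S_L(\Phi_m^W),W}\,\I\{L\cap W=\emptyset\}\big]
\ge\alpha(1-q_m(t)).
\]
As $q_m$ is nondecreasing, integration yields
\[
q_m(t)-q_m(t_c)\ge\alpha(t-t_c)(1-q_m(t))/t.
\]
Letting $m\to\infty$ gives \eqref{elinear}. Finally,
$t\mapsto\theta_L(tF)$ is the infimum of the continuous nondecreasing
functions $q_m$, so it is right-continuous. This gives the last
assertion.
\end{proof}

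\section{Final remarks}

On the way to Theorem \ref{tmain}, \citet{LPZ} show that for $d\ge3$ a
supercritical Boolean model percolates in a thick slab. Our proof
bypasses that result and does not reprove it.

Lemma \ref{lkey} assumes only that $\theta(F_0)>0$. Strict
supercriticality is needed only to leave room for the process $\zeta$
in the proof of Theorem \ref{ttail}. Steps 1 and 2 of the lemma use
hardly any Euclidean geometry, and we expect them to shorten the proof
of \citet{DERST} on transitive graphs as well.

The bounds in Section \ref{secmain} grow too fast with $n$ to give
analyticity of $\theta_L$, and we have not treated unbounded radii.
Both questions are raised in \citet{LPZ}.

\begin{thebibliography}{99}

\bibitem[Chayes et~al.(1987)]{CCN}
Chayes, J.~T., L.~Chayes and C.~M. Newman (1987).
Bernoulli percolation above threshold: an invasion percolation analysis.
\emph{Ann. Probab.} 15, 1272--1287.

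\bibitem[Dembin and Tassion(2022)]{DT22}
Dembin, B. and V.~Tassion (2022).
Almost sharp sharpness for Poisson Boolean percolation.
arXiv:2209.00999.

\bibitem[Diskin et~al.(2026)]{DERST}
Diskin, S., P.~Easo, R.~Ramanan Radhakrishnan, B.~Sudakov and V.~Tassion
(2026). Supercritical sharpness of percolation. arXiv:2603.03257.

\bibitem[Duminil-Copin and Tassion(2016)]{DCT}
Duminil-Copin, H. and V.~Tassion (2016).
A new proof of the sharpness of the phase transition for Bernoulli
percolation on $\mathbb Z^d$. \emph{Enseign. Math.} 62, 199--206.

\bibitem[Easo et~al.(2025)]{EST}
Easo, P., F.~Severo and V.~Tassion (2025).
Counting minimal cutsets and $p_c<1$. \emph{Forum Math. Pi} 13.

\bibitem[Georgakopoulos and Panagiotis(2018)]{GP}
Georgakopoulos, A. and C.~Panagiotis (2018).
Analyticity results in Bernoulli percolation. arXiv:1811.07404.

\bibitem[Grimmett and Marstrand(1990)]{GM}
Grimmett, G.~R. and J.~M. Marstrand (1990).
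The supercritical phase of percolation is well behaved.
\emph{Proc. Roy. Soc. London Ser. A} 430, 439--457.

\bibitem[Hutchcroft(2023)]{Hutchcroft}
Hutchcroft, T. (2023).
Transience and anchored isoperimetric dimension of supercritical
percolation clusters. \emph{Electron. J. Probab.} 28.

\bibitem[Last and Penrose(2017)]{LP}
Last, G. and M.~Penrose (2017).
\emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Last et~al.(2017)]{LPZ}
Last, G., M.~D. Penrose and S.~Zuyev (2017).
On the capacity functional of the infinite cluster of a Boolean model.
\emph{Ann. Appl. Probab.} 27, 1678--1701; correction published in 2024.
We refer to the corrected version, arXiv:1601.04945.

\bibitem[Meester and Roy(1996)]{MR}
Meester, R. and R.~Roy (1996).
\emph{Continuum Percolation}. Cambridge University Press.

\bibitem[M\"onch(2026)]{Moench}
M\"onch, C. (2026).
Exterior contact exploration for long-range percolation clusters.
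arXiv:2612.17574.

\bibitem[Penrose(2025)]{Penrose}
Penrose, M.~D. (2025).
Supercritical phase of the random connection model. arXiv:2508.11562.

\bibitem[Russo(1978)]{Russo}
Russo, L. (1978). A note on percolation.
\emph{Z. Wahrsch. Verw. Gebiete} 43, 39--48.

\bibitem[Tanemura(1993)]{Tanemura}
Tanemura, H. (1993).
Behavior of the supercritical phase of a continuum percolation model on
$\R^d$. \emph{J. Appl. Probab.} 30, 382--396.

\bibitem[Ziesche(2016)]{Ziesche}
Ziesche, S. (2016).
Sharpness of the phase transition and lower bounds for the critical
intensity in continuum percolation on $\R^d$. arXiv:1607.06211.

\end{thebibliography}

\end{document}
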